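\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Square-integrable fluxes and bounded gradients]{On square-integrable fluxes in evolutionary problems with bounded gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bul\'{\i}\v{c}ek, Hru\v{s}ka and M\'alek on existence, uniqueness and regularity of spatially periodic weak solutions to $\partial_t u-\di\bq=g$, $\nabla u=(1+|\bq|^a)^{-1/a}\bq$. Two integrations by parts, taken from the theory of transport densities, bound the flux $\bq$ in $L^2$ by its divergence, for every $a>0$. Existence then follows by standard Hilbert space compactness, with no biting lemma and no renormalization. The same computation gives higher integrability of the flux, with a larger exponent and for a larger range of $a$ than in the original theorem.
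\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main result}
Let $L,T,a>0$, $\Omega:=(0,L)^d$ and $Q:=(0,T)\times\Omega$. Given $\Omega$-periodic data $g$ and $u_0$, we seek an $\Omega$-periodic function $u$ and an $\Omega$-periodic vector field $\bq$ with
\begin{equation}\label{problem}
\partial_t u-\di\bq=g\quad\text{and}\quad\nabla u=\frac{\bq}{(1+|\bq|^a)^{1/a}}\quad\text{in }Q,\qquad u(0,\cdot)=u_0\quad\text{in }\Omega.
\end{equation}
Bul\'{\i}\v{c}ek, Hru\v{s}ka and M\'alek \cite{BHM} proved that this problem has a unique weak solution with an integrable flux. Our purpose is to give a simpler proof of their theorem. It rests on the fact that \emph{the flux is square-integrable, whatever the value of $a$}.

We write $W^{k,p}_{per}(\Omega)$ for the periodic Sobolev spaces and $\|\cdot\|$ for the norm of $L^2(\Omega)$, both for scalar and for vector- or matrix-valued functions. The operators $\nabla$ and $\di$ act in space and are understood in the sense of periodic distributions. Constants $C$ depend only on $a$, $d$ and $L$. Constants $C_*$ may also depend on $T$, $g$ and $u_0$. The notion of solution is that of \cite{BHM}.

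\begin{df}\label{def}
Let $u_0\in L^2(\Omega)$ and $g\in L^2(Q)$. A weak solution of \eqref{problem} is a pair
\[
u\in W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_{per}(\Omega)),\qquad \bq\in L^1(Q;\R^d)
\]
such that $u(t)\to u_0$ in $L^2(\Omega)$ as $t\to0_+$, the second relation in \eqref{problem} holds a.e.\ in $Q$, and for a.a.\ $t\in(0,T)$
\begin{equation}\label{weak}
\int_\Omega \partial_t u\,\varphi+\bq\cdot\nabla\varphi\dd x=\int_\Omega g\,\varphi\dd x\qquad\text{for all }\varphi\in W^{1,\infty}_{per}(\Omega).
\end{equation}
\end{df}

It makes no difference whether the exceptional set of times may depend on $\varphi$. Indeed, if \eqref{weak} holds at time $t$ for a countable $C^1$-dense set of smooth periodic functions, then mollification and dominated convergence extend it to all $\varphi\in W^{1,\infty}_{per}(\Omega)$.

\begin{thm}\label{main}
Let $a>0$, $g\in L^2(Q)$ and $u_0\in W^{1,\infty}_{per}(\Omega)$ with $U:=\|\nabla u_0\|_{L^\infty(\Omega)}<1$.

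\noindent{\bf (i)} Problem \eqref{problem} has exactly one weak solution, and this solution satisfies
\[
u\in L^2(0,T;W^{2,2}_{per}(\Omega)),\qquad \bq\in L^2(Q;\R^d).
\]
{\bf (ii)} Suppose also that $g\in W^{1,2}(0,T;L^2(\Omega))$ and $u_0\in W^{2,2}_{per}(\Omega)$. Then
\begin{equation}\label{reg}
u\in W^{1,\infty}(0,T;L^2(\Omega))\cap L^\infty(0,T;W^{2,2}_{per}(\Omega)),\qquad \bq\in L^\infty(0,T;L^2(\Omega;\R^d)).
\end{equation}
If moreover $a<2$, then
\begin{equation}\label{higher}
\bq\in L^\infty(0,T;L^r(\Omega;\R^d))\quad\text{for}\quad
\begin{cases}
r=\frac{(2-a)d}{d-2}&\text{if }d\ge3,\\
\text{every }r<\infty&\text{if }d=2,\\
r=\infty&\text{if }d=1.
\end{cases}
\end{equation}
In particular, if $a<\frac2{d+1}$, then $\bq\in L^b(Q;\R^d)$ with $b=\frac{(1-a)(d+1)}{d-1}>1$ when $d\ge2$, and with any $b$ when $d=1$.
\end{thm}

This contains every assertion of \cite[Theorem 1.2]{BHM}, under the same hypotheses. The $L^2$-bounds for $\bq$, the $L^\infty(0,T;W^{2,2})$-bound for $u$ and \eqref{higher} are by-products of the shorter proof.

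The rest of this section reviews earlier work and explains the idea. Section~\ref{sec:prelim} proves the one estimate on which the argument depends, Lemma~\ref{key}. Uniqueness is shown in Section~\ref{sec:unique}. Approximate solutions are constructed in Section~\ref{sec:approx}, and their limit is taken in Section~\ref{sec:limit}. Section~\ref{sec:reg} proves part (ii), and Section~\ref{sec:systems} treats systems.

\subsection{Earlier work and what is new}
Relations like the one in \eqref{problem} describe strain-limiting elastic bodies. For $d=1$, problem \eqref{problem} also governs simple shear flows of fluids with bounded shear rate, see \cite[Section 1.3]{BHM}. The stationary theory was developed in \cite{BMS,BBMS}, and its methods were carried over to evolutionary problems in \cite{BPSS,BHM}.

For general $a$, the proof in \cite{BHM} works with approximate fluxes that are only known to be bounded in $L^1$. Their pointwise convergence is obtained from Chacon's biting lemma and monotonicity. The equation is then renormalized by cutting off large fluxes, and the cut-off is removed in a double limit, with the help of a flux-dependent scalar product. Higher integrability requires in addition a weighted estimate of $\partial_t\bq$. None of these steps is needed here. Besides Sobolev calculus, we use only the Aubin--Lions lemma and the existence theorem for convex gradient flows, the latter applied to a uniformly parabolic equation.

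The mechanism that replaces these steps is not ours. De Pascale, Evans and Pratelli \cite{DEP} bound the transport density $\sigma$ in $L^p$, $2\le p<\infty$, by testing an approximation of $-\di(\sigma\nabla v)=f$ with $\sigma^{p-1}v$ and with $\di(\sigma^{p-1}\nabla v)$. Steps 2 and 3 in the proof of Lemma~\ref{key} adapt the case $p=2$ of their argument. The identity in Step 2 also underlies the second-order estimates of Cianchi and Maz'ya \cite{CM} for $\di(\omega(|\nabla v|)\nabla v)$. Their theorems assume that $s\omega'(s)/\omega(s)$ is bounded, which fails here. For $a=2$ the stationary problem is the electrostatic Born--Infeld equation. For that equation, logarithmically improved integrability of the flux is used in \cite{BIMM} to treat locally square-integrable sources, and square-integrable fluxes appear in the recent preprint \cite{DFM}.

Our contribution is to apply the argument of \cite{DEP} to \eqref{problem} at each fixed time. We use a truncation for which the computation is easily justified and no uniform bound on $u$ or $\nabla u$ is required. No result of the papers cited in this subsection is used in the proof.

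\subsection{The difficulty and the main idea}
Testing \eqref{problem} with $u$ controls $\bq$ only in $L^1$, which does not rule out concentration. Testing with $\partial_tu$, however, controls $h:=\di\bq=\partial_tu-g$ in $L^2$. Fix a time and write $\bq=w\nabla u$, where $w=(1-|\nabla u|^a)^{-1/a}\ge1$. Since $w$ increases with $|\nabla u|$, the identity $\int(\di\bq)^2=\int\sum_{i,j}\partial_iq_j\,\partial_jq_i$ formally gives
\[
\|w\nabla^2u\|^2+\|\nabla w\cdot\nabla u\|^2\le\|h\|^2 .
\]
The second term is exactly what is needed to integrate by parts once more. With $\bar u$ the spatial mean of $u$,
\[
\|\bq\|^2=\int_\Omega w\bq\cdot\nabla u\dd x=-\int_\Omega (u-\bar u)\,w\,(h+\nabla w\cdot\nabla u)\dd x\le 2\|u-\bar u\|_{L^\infty(\Omega)}\|w\|\,\|h\|.
\]
As $|\nabla u|\le1$ and $w\le C(1+|\bq|)$, we expect $\|\bq\|\le C(1+\|h\|)$. The next section proves this estimate for a truncated coefficient.

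\section{Preliminaries and the flux estimate}\label{sec:prelim}

Set
\[
\rho(s):=\bigl(\max\{1-s^a,0\}\bigr)^{1/a}\quad(s\ge0),\qquad \omega(s):=\frac1{\rho(s)}\quad(0\le s<1).
\]
For $\bz,\bq\in\R^d$ we have
\begin{equation}\label{equiv}
\bz=\frac{\bq}{(1+|\bq|^a)^{1/a}}\quad\iff\quad \bz=\rho(|\bz|)\,\bq\quad\iff\quad |\bz|<1\ \text{ and }\ \bq=\omega(|\bz|)\,\bz .
\end{equation}
Indeed, the middle relation excludes $|\bz|\ge1$, because $\rho$ vanishes on $[1,\infty)$. Each of the three statements therefore implies $(1-|\bz|^a)(1+|\bq|^a)=1$, and given this identity they coincide.

For $\eps\in(0,\frac12)$ and $s\ge0$ define
\[
\omega_\eps(s):=\omega\bigl(\min\{\max\{s,\eps\},1-\eps\}\bigr).
\]
This function is at least $1$, nondecreasing, Lipschitz, piecewise $C^1$, and constant on $[1,\infty)$. (The cut at $\eps$ is made because $\omega$ is not Lipschitz near $0$ when $a<1$.) We put $\omega_\eps':=0$ at the two corners. Since $s\omega'(s)=s^a\omega(s)^{1+a}$, we have
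\begin{equation}\label{omega}
0\le s\,\omega_\eps'(s)\le\omega_\eps(s)^{1+a}\quad(s\ge0),\qquad \omega_\eps(s)\le\omega(\max\{s,\tfrac12\})\quad(0\le s<1).
\end{equation}
Since $\rho$ is uniformly continuous and constant on $[1,\infty)$,
\begin{equation}\label{unif}
1/\omega_\eps\to\rho\quad\text{uniformly on }[0,\infty)\text{ as }\eps\to0_+.
\end{equation}
If $m$ is either $\omega_\eps$ or $\omega$, and $|\by|,|\bz|$ lie in its domain, then
\begin{equation}\label{mono}
\begin{split}
\bigl(m(|\by|)\by-m(|\bz|)\bz\bigr)\cdot(\by-\bz)
&=\tfrac{m(|\by|)+m(|\bz|)}2\,|\by-\bz|^2+\tfrac{m(|\by|)-m(|\bz|)}2\,\bigl(|\by|^2-|\bz|^2\bigr)\\
&\ge|\by-\bz|^2 .
\end{split}
\end{equation}

Finally, let $v\in W^{2,2}_{per}(\Omega)$, and put $s:=|\nabla v|$, $w:=\omega_\eps(s)$ and $\bq:=w\nabla v$. The chain and product rules for Sobolev functions give $s,w\in W^{1,2}_{per}(\Omega)$, $|\nabla s|\le|\nabla^2v|$ and
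\begin{equation}\label{chain}
s\nabla s=\nabla^2v\,\nabla v,\qquad \nabla w=\omega_\eps'(s)\nabla s,\qquad \partial_iq_j=w\,\partial_i\partial_jv+\partial_iw\,\partial_jv .
\end{equation}
By \eqref{omega},
\begin{equation}\label{crude}
s|\nabla w|\le w^{1+a}|\nabla^2v|\qquad\text{and}\qquad|\nabla\bq|\le2w^{1+a}|\nabla^2v| .
\end{equation}
As $w$ is bounded, both $\bq$ and $w\bq$ belong to $W^{1,2}_{per}(\Omega)$.

\begin{lemma}[Flux estimate]\label{key}
Let $v\in W^{1,2}_{per}(\Omega)$ and $\bq:=\omega_\eps(|\nabla v|)\nabla v$, and suppose that $h:=\di\bq\in L^2(\Omega)$. Then $v\in W^{2,2}_{per}(\Omega)$ and, with $C$ independent of $\eps$,
\begin{gather}
\|\nabla^2v\|\le\|h\|,\qquad \|\bq\|\le C(1+\|h\|),\label{key1}\\
\int_\Omega\frac{|\nabla\bq|^2}{(1+|\bq|)^a}\dd x\le C\|h\|^2 .\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\int_\Omega v\dd x=0$. Let $s:=|\nabla v|$ and $w:=\omega_\eps(s)$. Distinguishing the cases $s\le\frac12$ and $s>\frac12$, we see that
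\begin{equation}\label{wq}
w\le\omega(\tfrac12)+2|\bq| .
\end{equation}

\noindent\emph{Step 1.} Let $D$ be a difference quotient in a coordinate direction, and let $D^*$ be its adjoint in $L^2(\Omega)$. By \eqref{mono},
\[
\|\nabla Dv\|^2\le\int_\Omega D\bq\cdot\nabla Dv\dd x=-\int_\Omega h\,D^*Dv\dd x\le\|h\|\,\|\nabla Dv\| .
\]
Hence $v\in W^{2,2}_{per}(\Omega)$, and \eqref{chain} applies.

\smallskip
\noindent\emph{Step 2.} Every vector field in $W^{1,2}_{per}(\Omega)$ satisfies $\int_\Omega(\di\bq)^2\dd x=\int_\Omega\sum_{i,j}\partial_iq_j\,\partial_jq_i\dd x$. (Integrate by parts twice for smooth fields, and use density.) Inserting \eqref{chain}, we obtain
\begin{equation}\label{identity}
\|h\|^2=\int_\Omega w^2|\nabla^2v|^2+2wP+(\nabla w\cdot\nabla v)^2\dd x,
\end{equation}
where
\[
P:=\nabla w\cdot\nabla^2v\,\nabla v=s\,\omega_\eps'(s)\,|\nabla s|^2\ge0 .
\]
In particular, $\|\nabla^2v\|\le\|h\|$ and $\|\nabla w\cdot\nabla v\|\le\|h\|$.

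\smallskip
\noindent\emph{Step 3.} Since $\di(w\bq)=w(h+\nabla w\cdot\nabla v)$, Step 2 gives
\begin{equation}\label{parts}
\|\bq\|^2=\int_\Omega w\bq\cdot\nabla v\dd x=-\int_\Omega wv\,(h+\nabla w\cdot\nabla v)\dd x\le2\|h\|\,\|wv\| .
\end{equation}
To bound $wv$, note that $v(x)=|\Omega|^{-1}\int_\Omega(v(x)-v(x+y))\dd y$, because $v$ is periodic with mean zero. Integrating $\nabla v$ along segments, we get for a.a.\ $x$
\begin{equation}\label{segments}
|v(x)|\le\frac{\sqrt d\,L}{|\Omega|}\int_\Omega\int_0^1|\nabla v(x+\theta y)|\dd\theta\dd y .
\end{equation}
Moreover, for any two points $x$ and $x'$,
\[
w(x)\,|\nabla v(x')|\le w(x)+|\bq(x')| .
\]
This is trivial if $|\nabla v(x')|\le1$, and otherwise it holds because $w(x')=\max\omega_\eps\ge w(x)$. Multiply \eqref{segments} by $w(x)$ and use this inequality with $x'=x+\theta y$. Minkowski's integral inequality, the translation invariance of $\|\cdot\|$ and \eqref{wq} then yield
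\[
\|wv\|\le\sqrt d\,L\,(\|w\|+\|\bq\|)\le C(1+\|\bq\|).
\]
Thus \eqref{parts} becomes $\|\bq\|^2\le C\|h\|(1+\|\bq\|)$, and \eqref{key1} follows.

\smallskip
\noindent\emph{Step 4.} By \eqref{omega}, $s^2|\nabla w|^2=s\,\omega_\eps'(s)P\le w^{1+a}P$. Hence, by \eqref{chain} and $w\ge1$,
\[
|\nabla\bq|^2=w^2|\nabla^2v|^2+2wP+s^2|\nabla w|^2\le w^a\bigl(w^2|\nabla^2v|^2+3wP\bigr).
\]
Now \eqref{key2} follows from \eqref{wq} and \eqref{identity}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Let $(u_1,\bq_1)$ and $(u_2,\bq_2)$ be weak solutions with right-hand sides $g_1$ and $g_2$. By \eqref{equiv}, $|\nabla u_i|<1$ and $\bq_i=\omega(|\nabla u_i|)\nabla u_i$ a.e. For a.a.\ $t$ we may therefore test the difference of the two equations with $u_1(t)-u_2(t)\in W^{1,\infty}_{per}(\Omega)$. The flux term is nonnegative by \eqref{mono}, so $\frac12\frac{\mathrm d}{\mathrm dt}\|u_1-u_2\|^2\le\|g_1-g_2\|\,\|u_1-u_2\|$. Consequently
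\begin{equation}\label{contraction}
\|u_1(t)-u_2(t)\|\le\|u_1(0)-u_2(0)\|+\int_0^t\|g_1(\sigma)-g_2(\sigma)\|\dd\sigma .
\end{equation}
Equal data thus give $u_1=u_2$, and then $\bq_1=\bq_2$.

\section{The \texorpdfstring{$\eps$}{epsilon}-approximation and uniform estimates}\label{sec:approx}

We replace \eqref{problem} by the uniformly parabolic problem
\begin{equation}\label{approx}
\partial_tu^\eps-\di\bq^\eps=g,\qquad \bq^\eps=\omega_\eps(|\nabla u^\eps|)\nabla u^\eps,\qquad u^\eps(0)=u_0 .
\end{equation}
It is solved by the following classical result \cite[Theorems 3.4 and 3.6]{Brezis}.

\begin{quote}
Let $H$ be a real Hilbert space and let $\Phi:H\to[0,\infty]$ be convex and lower semicontinuous. If $\Phi(u_0)<\infty$ and $g\in L^2(0,T;H)$, then there is $u\in W^{1,2}(0,T;H)$ with $u(0)=u_0$ and $g(t)-u'(t)\in\partial\Phi(u(t))$ for a.a.\ $t$. Moreover, $\Phi(u(\cdot))$ is absolutely continuous on $[0,T]$, and $\|u'\|_H^2+\frac{\mathrm d}{\mathrm dt}\Phi(u)=(g,u')_H$ a.e.
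\end{quote}

Take $H=L^2(\Omega)$ and
\[
\Phi(v):=\int_\Omega\int_0^{|\nabla v|}\sigma\,\omega_\eps(\sigma)\dd\sigma\dd x\quad\text{if }v\in W^{1,2}_{per}(\Omega),\qquad\Phi(v):=\infty\quad\text{otherwise}.
\]
On $W^{1,2}_{per}(\Omega)$ this functional is convex and continuous, and $\Phi(v)\ge\frac12\|\nabla v\|^2$. It is therefore lower semicontinuous on $H$. Differentiating $\lambda\mapsto\Phi(v+\lambda\varphi)$ at $0$ shows that every $\xi\in\partial\Phi(v)$ satisfies
\[
\int_\Omega\xi\varphi\dd x=\int_\Omega\omega_\eps(|\nabla v|)\nabla v\cdot\nabla\varphi\dd x\qquad\text{for all }\varphi\in W^{1,2}_{per}(\Omega).
\]
We thus obtain $u^\eps\in W^{1,2}(0,T;L^2(\Omega))\cap L^\infty(0,T;W^{1,2}_{per}(\Omega))$ that solves \eqref{approx} for a.a.\ $t$, with test functions in $W^{1,2}_{per}(\Omega)$.

Put $M:=\omega(\max\{U,\frac12\})$. By \eqref{omega}, $\omega_\eps\le M$ on $[0,U]$, so $\Phi(u_0)\le\frac12M|\Omega|$. Integrating the energy identity and using Young's inequality, we find
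\[
\|\partial_tu^\eps\|_{L^2(Q)}^2\le\|g\|_{L^2(Q)}^2+M|\Omega| .
\]
For a.a.\ $t$, Lemma~\ref{key} applies to $v=u^\eps(t)$ with $h=\partial_tu^\eps(t)-g(t)$. We square \eqref{key1}, integrate in time and recall that $u^\eps(0)=u_0$. This gives
\begin{equation}\label{uniform}
\|u^\eps\|_{W^{1,2}(0,T;L^2(\Omega))}+\|u^\eps\|_{L^2(0,T;W^{2,2}_{per}(\Omega))}+\|\bq^\eps\|_{L^2(Q)}\le C_* .
\end{equation}

\section{Passage to the limit \texorpdfstring{$\eps\to0_+$}{epsilon to 0}}\label{sec:limit}

By the Aubin--Lions lemma \cite[Chapter 1, Theorem 5.1]{Lions}, the space
\[
X:=W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;W^{2,2}_{per}(\Omega))
\]
embeds compactly into $L^2(0,T;W^{1,2}_{per}(\Omega))$. So \eqref{uniform} provides a sequence $\eps\to0_+$ along which
\[
u^\eps\rightharpoonup u\ \text{ in }X,\qquad \bq^\eps\rightharpoonup\bq\ \text{ in }L^2(Q),\qquad\nabla u^\eps\to\nabla u\ \text{ in }L^2(Q)\text{ and a.e.\ in }Q.
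\]
The first and third relations in \eqref{approx} are linear and pass to the weak limit. Hence \eqref{weak} holds and $u(0)=u_0$, where $u\in C([0,T];L^2(\Omega))$.

By \eqref{unif} and dominated convergence, $1/\omega_\eps(|\nabla u^\eps|)\to\rho(|\nabla u|)$ strongly in $L^2(Q)$. Therefore
\[
\nabla u^\eps=\frac{\bq^\eps}{\omega_\eps(|\nabla u^\eps|)}\rightharpoonup\rho(|\nabla u|)\,\bq\quad\text{in }L^1(Q),
\]
and so $\nabla u=\rho(|\nabla u|)\bq$ a.e. By \eqref{equiv}, this is the constitutive relation in \eqref{problem}. Together with Section~\ref{sec:unique}, this proves part (i) of Theorem~\ref{main}.

\section{Lipschitz continuity in time and higher integrability of the flux}\label{sec:reg}

Assume now that $g\in W^{1,2}(0,T;L^2(\Omega))$ and $u_0\in W^{2,2}_{per}(\Omega)$.

\subsection{Time derivative estimate}
The proof of \eqref{contraction} applies equally to two solutions of \eqref{approx} with the same $\eps$, since their difference is an admissible test function and \eqref{mono} holds for $\omega_\eps$. We use this twice.

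Let $\bq_0^\eps:=\omega_\eps(|\nabla u_0|)\nabla u_0$. By \eqref{crude}, $\|\nabla\bq_0^\eps\|\le2M^{1+a}\|\nabla^2u_0\|$. The time-independent function $u_0$ solves \eqref{approx} with $-\di\bq_0^\eps$ in place of $g$. Comparing it with $u^\eps$ and using $g\in C([0,T];L^2(\Omega))$, we get
\[
\|u^\eps(\tau)-u_0\|\le\int_0^\tau\|g(\sigma)+\di\bq_0^\eps\|\dd\sigma\le C_*\tau\qquad(0<\tau<T).
\]
Comparing $u^\eps(\cdot+\tau)$ with $u^\eps$ then gives, for $0\le t\le T-\tau$,
\[
\|u^\eps(t+\tau)-u^\eps(t)\|\le C_*\tau+\int_0^t\|g(\sigma+\tau)-g(\sigma)\|\dd\sigma\le\tau\Bigl(C_*+\int_0^T\|\partial_tg(\sigma)\|\dd\sigma\Bigr).
\]
Hence
\begin{equation}\label{Linfty}
\|\partial_tu^\eps(t)\|+\|\di\bq^\eps(t)\|\le C_*\qquad\text{for a.a.\ }t\in(0,T).
\end{equation}
By \eqref{key1}, also $\|\nabla^2u^\eps(t)\|+\|\bq^\eps(t)\|\le C_*$. These bounds are preserved under weak limits, which proves \eqref{reg}.

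\subsection{Higher integrability}
Let $a<2$ and $Z^\eps:=(1+|\bq^\eps|)^{1-a/2}$. Then
\[
Z^\eps\le1+|\bq^\eps|\qquad\text{and}\qquad|\nabla Z^\eps|^2\le(1+|\bq^\eps|)^{-a}|\nabla\bq^\eps|^2 .
\]
So Lemma~\ref{key} and \eqref{Linfty} give $\|Z^\eps(t)\|_{W^{1,2}(\Omega)}\le C_*$ for a.a.\ $t$. The space $W^{1,2}(\Omega)$ embeds into $L^{2d/(d-2)}(\Omega)$ if $d\ge3$, into every $L^p(\Omega)$ with $p<\infty$ if $d=2$, and into $L^\infty(\Omega)$ if $d=1$. Thus $\bq^\eps$ is bounded in $L^\infty(0,T;L^r(\Omega))$ for $r$ as in \eqref{higher}.

If $r>2$, this bound passes to $\bq$, because closed balls of $L^\infty(0,T;L^r(\Omega))$ are convex and closed in $L^2(Q)$. If $r\le2$, then \eqref{higher} is already contained in \eqref{reg}. The last assertion of the theorem follows from \eqref{higher}. This is immediate for $d\le2$, while for $d\ge3$ and $a<1$ we have $\frac{(1-a)(d+1)}{d-1}<\frac{(2-a)d}{d-2}$. The proof of Theorem~\ref{main} is complete. \qed

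\section{Extension to systems}\label{sec:systems}

\begin{thm}
Theorem~\ref{main} remains true if $u$, $u_0$ and $g$ take values in $\R^N$, the flux $\bq$ takes values in $\R^{d\times N}$, and $|\cdot|$ denotes the Frobenius norm.
\end{thm}

\begin{proof}
The components $\bq^k=w\nabla v^k$, $k=1,\dots,N$, share the coefficient $w=\omega_\eps(s)$, where $s=|\nabla v|$. The first identity in \eqref{chain} becomes $s\nabla s=\sum_k\nabla^2v^k\,\nabla v^k$. Write \eqref{identity}, the equalities in \eqref{parts} and the expansion of $|\nabla\bq|^2$ in Step 4 for each component, and sum over $k$. The last term of \eqref{identity} becomes $\sum_k(\nabla w\cdot\nabla v^k)^2$, and again
\[
P=\sum_k\nabla w\cdot\nabla^2v^k\,\nabla v^k=s\,\omega_\eps'(s)|\nabla s|^2\ge0 .
\]
All other lines of the proof are unchanged.
\end{proof}

For systems with more general radial potentials, a result is stated without detailed proof in \cite[Section 7]{BHM}. We make no claim about that generality, since our argument uses the monotonicity of the coefficient $\omega$.

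\end{document}
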